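# Phenotypes are germs: the space of subgroups of a graph of polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the phenotype of a subgroup of a generalized Baumslag–Solitar (GBS) group is its germ at the identity, for the topology of pointwise convergence on the Bass–Serre tree. We use this to compute the perfect kernel of every non-amenable fundamental group of a finite graph of virtually polycyclic groups, and to decide on which phenotype pieces the conjugation action is highly topologically transitive. For GBS groups of higher rank this answers two questions of Bontemps. In rank one we strengthen high topological transitivity to mixing along every symmetric generating random walk, and we determine which generating walks with a first moment are mixing.

## 1. Introduction

A countable group $\Gamma$ acts by conjugation on its compact space of subgroups $\mathrm{Sub}(\Gamma)\subset\{0,1\}^\Gamma$. The *perfect kernel* $\mathcal K(\Gamma)$ is the largest closed subset without isolated points. Equivalently, it is the set of subgroups all of whose neighbourhoods are uncountable.

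An action is *$r$-topologically transitive* if, for all non-empty open sets $\mathcal U_1,\dots,\mathcal U_r,\mathcal V_1,\dots,\mathcal V_r$, some $g$ satisfies $\mathcal U_i\cap g\mathcal V_i\ne\emptyset$ for all $i$. It is *highly topologically transitive* (HTT) if this holds for every $r$. For a probability measure $\mu$ on $\Gamma$, with random walk $w_n=g_1\cdots g_n$, the action is *$\mu$-mixing* if $\mathbb P(\mathcal U\cap w_n\mathcal V\ne\emptyset)\to1$ for all non-empty open $\mathcal U,\mathcal V$. This notion is due to Hull, Minasyan and Osin [HMO], and it implies HTT.

A *GBS group of rank $d$* is the fundamental group of a finite graph of groups whose vertex and edge groups are all $\mathbb Z^d$. When $\Gamma$ acts on a tree $T$, put
$$\mathcal S=\{\Lambda\le\Gamma:\ \Lambda\backslash T\text{ is infinite}\}.$$

### Previous results

* **Rank one.** For non-amenable Baumslag–Solitar groups, Carderi, Gaboriau, Le Maître and Stalder [CGLMS] proved $\mathcal K(\Gamma)=\mathcal S$. They partitioned this set into topologically transitive pieces using an arithmetic invariant, the *phenotype*. The pieces are HTT [GLMS]. Bontemps [B1] extended these results to all non-amenable GBS groups of rank one.
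* **Higher rank.** For non-amenable GBS groups of rank $d$, Bontemps [B2] proved that $\mathcal K(\Gamma)=\mathcal S$, and that this set has a countable invariant partition into pieces with dense orbits. The introduction of [B2] leaves two questions open: whether the decomposition can be made explicit, and whether high topological transitivity holds.
* **Finite segment stabilizers.** Azuelos and Gaboriau [AG] treat minimal actions of general type in which two edges have finite common stabilizer. Then $\mathcal S\subset\mathcal K(\Gamma)$, and the action on $\overline{\mathcal S}$ is HTT if $\Gamma$ is faithful on $T$.
* **Random walks.** For non-amenable $\mathrm{BS}(m,n)$ and $\mu$ with bounded, symmetric, generating support, Bontemps [B3] proved $\mu$-mixing on the piece of infinite phenotype, and on all pieces if $|m|=|n|$. For $|m|\neq|n|$, the same paper gives a measure for which no piece of finite phenotype is mixing.

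### New results

Throughout, a countable group $\Gamma$ acts without inversions on a simplicial tree $T$, which need not be locally finite. The action is minimal and of *general type*, meaning that two hyperbolic elements have no common end. Its kernel is $K$. For $\Lambda\le\Gamma$ and a set $F$ of vertices, $\Lambda_F$ denotes the pointwise stabilizer of $F$ in $\Lambda$. We fix a base vertex $o$.

**Definition.** Two subgroups $\Lambda,\Lambda'$ have the same *phenotype*, written $\mathrm{Ph}(\Lambda)=\mathrm{Ph}(\Lambda')$, if $\Lambda_F=\Lambda'_F$ for some finite set $F$.

The group $\Gamma$ acts on the set of phenotypes, and $\mathrm{Ph}$ is equivariant. Every phenotype is fixed by the normal subgroup
$$Q=\{g\in\Gamma:\ g\text{ centralizes }\Gamma_F\text{ for some finite }F\}.$$
For a phenotype $P$ and a $\Gamma$-orbit $O$ of phenotypes, put $\mathcal K_P=\mathcal K(\Gamma)\cap\mathrm{Ph}^{-1}(P)$ and $\mathcal K_O=\bigsqcup_{P\in O}\mathcal K_P$.

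**Theorem A.** *Let $\Gamma$ be a non-amenable fundamental group of a finite graph of virtually polycyclic groups, and let $T$ be the minimal subtree of its Bass–Serre tree.*

1. *$\mathcal K(\Gamma)=\mathcal S$, and the $\mathcal K_O$ form a countable partition of it into non-empty invariant sets.*
2. *Each $\mathcal K_P$ with $P\in O$ is clopen in $\mathcal K_O$. If $O$ is a single point, then $\Gamma\curvearrowright\mathcal K_O$ is HTT. Otherwise it is not $2$-topologically transitive.*
3. *If the centralizer $C_\Gamma(K)$ is not contained in $K$, then the action of $Q$ on every $\mathcal K_P$ is HTT and has a dense orbit. In particular every $\mathcal K_O$ has a dense $\Gamma$-orbit.*
4. *If $C_\Gamma(K)\le K$, then every $\mathcal K_O$ is a countable disjoint union of invariant sets with dense orbits.*

Edge groups may have infinite index, and vertex groups may have torsion and different Hirsch lengths. Case 4 occurs exactly when $\Gamma/K\to\mathrm{Out}(K)$ is injective. Among GBS groups, it occurs only for $\mathbb Z^d\rtimes\mathbb F_r$ with $\mathbb F_r$ acting faithfully.

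Now let $\Gamma$ be a GBS group of rank $d$. Each edge stabilizer is canonically a lattice $E_e$ in $\mathbb Q^d=\Gamma_o\otimes\mathbb Q$, and conjugation defines the modular homomorphism $\Delta:\Gamma\to\mathrm{GL}_d(\mathbb Q)$; see Section 7. For a prime $p$, put
$$M_p=\bigcap_{e}E_e\otimes\mathbb Z_p ,$$
where $e$ runs over the edges of $T$. This is the largest $\Delta(\Gamma)$-invariant submodule of the same intersection taken over finitely many orbit representatives.

**Theorem B.** *Let $\Gamma$ be a non-amenable GBS group of rank $d$.*

1. *The data*
$$\Big(\Lambda_o\otimes\mathbb Q,\ \big((\Lambda_o\otimes\mathbb Z_p)\cap M_p\big)_p\Big)$$
*form a complete invariant of $\mathrm{Ph}(\Lambda)$, and $\Gamma$ acts on them through $\Delta$. So a piece $\mathcal K_O$ is HTT exactly when its data are $\Delta(\Gamma)$-invariant.*
2. *$\mathcal K(\Gamma)$ admits a partition into invariant sets on which $\Gamma$ is HTT if and only if $\Delta(\Gamma)$ consists of scalar matrices.*

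Theorems A and B answer both questions of [B2]. For $d=1$ they give back the pieces of [B1] and their high topological transitivity. The next theorem strengthens that conclusion for the same groups. Put $h_p=v_p\circ\Delta:\Gamma\to\mathbb Z$, where $v_p$ is the $p$-adic valuation, and let $\mathcal K_\infty$ be the piece defined by $\Lambda_o=1$.

**Theorem C.** *Let $\Gamma$ be a non-amenable GBS group of rank one, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup.*

1. *The action on $\mathcal K_\infty$ is $\mu$-mixing.*
2. *If $\mu$ is symmetric, or if every $h_p$ is $\mu$-integrable with mean zero, then the action on every piece is $\mu$-mixing.*
3. *If $\sum_g\mu(g)\,d(o,go)<\infty$ and some $h_p$ has non-zero mean, then no piece other than $\mathcal K_\infty$ is $\mu$-mixing.*

Theorem A rests on a criterion with no finiteness assumption. Call $q\in\Gamma$ *centralizing* if it is hyperbolic and centralizes $\Gamma_J$ for some finite segment $J$ of its axis.

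**Theorem D.** *If $\Gamma$ contains a centralizing element, then $\mathcal S\subset\mathcal K(\Gamma)$, and $Q$ is HTT on $\mathcal S\cap\mathrm{Ph}^{-1}(P)$ for every phenotype $P$. A centralizing element exists in each of the following cases:*

* (a) *the vertex stabilizers are abelian and not all equal to $K$;*
* (b) *some segment has a virtually polycyclic pointwise stabilizer, and $C_\Gamma(K)\not\le K$.*

For a faithful action with a finite segment stabilizer there is only one phenotype. So Theorem D contains the HTT theorem of [AG] quoted above.

## 2. Preliminaries

We use standard facts about trees [Ser]. Subtrees are identified with their vertex sets. Segments are finite and may be single vertices. For an oriented edge $e$, let $T_e$ be the half-tree into which $e$ points, so that $T=T_e\sqcup T_{\bar e}$. The *bridge* between two disjoint subtrees is the shortest segment joining them.

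We often use the following observation. If $A$ preserves a subtree $X$, then an element of $A$ that fixes a vertex $x$ fixes the geodesic from $x$ to $X$.

**Lemma 2.1.**

1. *Every half-tree contains the axis of a hyperbolic element. Every proper subtree can be moved into any given half-tree by an element of $\Gamma$.*
2. *A normal subgroup not contained in $K$ acts minimally and is of general type.*
3. *For every segment $J$, the hyperbolic elements whose axes contain $J$ generate $\Gamma$.*

*Proof.* (1) By minimality, an edge $e$ lies on the axis of some $a$ translating in the direction of $e$. Some hyperbolic $b$ does not fix the repelling end $a^-$. For large $n$, the axis of $a^nba^{-n}$ lies in $T_e$.

An element with axis in $T_e$ maps $T_{\bar e}$ into $T_e$. To map $T_{\bar e}$ into another half-tree $T_f$, there are three cases. If $T_e$ and $T_f$ are nested, use an element with axis in the smaller one. If they are disjoint, apply an element with axis in $T_e$ and then one with axis in $T_f$. Otherwise $T_{\bar e}\subset T_f$ already. Finally, every proper subtree lies in a half-tree.

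(2) A normal subgroup without hyperbolic elements fixes a vertex or a unique end. In the first case it acts trivially, by minimality. The second case is impossible because $\Gamma$ fixes no end. A normal subgroup with a hyperbolic element has a unique minimal subtree, which must be $T$. By (1), it has two disjoint axes.

(3) Choose disjoint half-trees $T^-,T^+$ whose bridge contains $J$ and has length at least $2$. Let $\Omega$ be the set of $g$ with $g(T\setminus T^-)\subset T^+$. Each $g\in\Omega$ is hyperbolic with axis containing $J$. By (1), $\Omega$ contains two elements with different attracting ends. Given $h\in\Gamma$, we can therefore choose $a,b\in\Omega$ with $hb^+\ne a^-$. Then $a^nhb^n\in\Omega$ for large $n$. ∎

Since half-trees are unbounded, a subgroup with an orbit that misses a half-tree belongs to $\mathcal S$.

We use the following facts about a virtually polycyclic group $G$; see [Seg], and also [W] for (P3).

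* **(P1)** $G$ is virtually torsion-free and its subgroups are finitely generated. A subgroup has finite index exactly when it has the same Hirsch length as $G$.
* **(P2)** Every subgroup of $G$ is closed in the profinite topology.
* **(P3)** $\mathrm{Aut}(G)$ embeds in some $\mathrm{GL}_n(\mathbb Z)$. Solvable subgroups of $\mathrm{GL}_n(\mathbb Z)$ are polycyclic.

## 3. Gluing subgroups

Let $A,B\le\Gamma$ preserve disjoint subtrees $X,Y$, and put $D=\langle A,B\rangle$. We say that $(A,X)$ and $(B,Y)$ *glue* if:

* **(G1)** $(D\setminus A)X\subset A\,T_e$ for some half-tree $T_e$ disjoint from $X$;
* **(G2)** $dY\cap Y=\emptyset$ for all $d\in D\setminus B$.

The next lemma is the tree version of the Klein–Maskit combination theorem.

**Lemma 3.1.** *Let $e$ be an edge of the bridge, pointing towards $Y$, with $A_e=B_e$. Then $DY\cup(D\setminus A)X\subset A\,T_e$, and the two pairs glue.*

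*Proof.* Put $C=A_e=B_e$. For $a\in A\setminus C$, the edges $e$ and $ae$ are distinct, point away from $X$, and are equidistant from $X$. Hence $aT_e\subset T_{\bar e}$. Likewise $bT_{\bar e}\subset T_e$ for $b\in B\setminus C$.

Write $d\in D$ as $a_0b_1a_1\cdots b_na_n$, with $b_i\in B\setminus C$, with $a_0,a_n\in A$, and with the other $a_i$ in $A\setminus C$. If $n=0$, then $dY\subset a_0T_e$. If $n\geq1$, then $b_na_n$ maps both $X$ and $Y$ into $T_e$, whether or not $a_n\in C$. So $d(X\cup Y)\subset a_0T_e$. This proves the inclusion and (G1). Exchanging the two pairs gives (G2). ∎

**For the rest of this section, assume that $\Gamma/K$ contains a centralizing element.** This holds if $\Gamma$ does. Let $q\in\Gamma$ be a lift, with axis $\ell$ and associated segment $J$. Then $\Gamma_J=\Gamma_{q^nJ}$ for all $n$, so $\Gamma_J=\Gamma_\ell$. Hence there is a constant $c$ such that

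$$\Gamma_{J'}=\Gamma_\ell\quad\text{for every segment }J'\subset\ell\text{ of length at least }c.\tag{3.1}$$

Since $q$ centralizes $\Gamma_\ell/K$, it normalizes $\Gamma_\ell\cap\Gamma_x$ for every vertex $x$. These properties pass to conjugates of $q$. By Lemma 2.1, we may therefore place $\ell$ in any prescribed half-tree.

**Lemma 3.2.** *For every edge $f$ and finite set $F$, there is an edge $e$ with $T_e\subset T_f$ and $\Gamma_f\cap\Gamma_e\le\Gamma_F$.*

*Proof.* If $T_{e'}\subset T_e\subset T_f$, then $\Gamma_f\cap\Gamma_{e'}$ fixes $e$. By induction it therefore suffices to treat $F=\{x\}$.

Place $\ell$ in $T_f$. For large $n$, the geodesic from the origin of $f$ to $q^nx$ starts with $f$ and contains a segment of $\ell$ of length at least $c$. Let $e$ be its last edge. Then
$$\Gamma_f\cap\Gamma_e\le\Gamma_\ell\cap\Gamma_{q^nx}=q^n(\Gamma_\ell\cap\Gamma_x)q^{-n}=\Gamma_\ell\cap\Gamma_x.\qquad∎$$

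An *exit* of a subtree $X$ is an edge from a vertex of $X$ to a vertex outside $X$. For $\Lambda\in\mathcal S$ and a finite set $\Sigma\subset\Gamma$, a *$\Sigma$-core* of $\Lambda$ is a pair $(A,X)$ such that:

* $A=\langle\Lambda_o,\Lambda\cap\Sigma\rangle$;
* $X$ is an $A$-invariant subtree that contains $\{o\}\cup\Sigma o$ and lies within bounded distance of $Ao$;
* $X$ has at least two $A$-orbits of exits.

**Lemma 3.3.** *Every $\Lambda\in\mathcal S$ has a $\Sigma$-core. For any core $(A,X)$, every vertex of $T$ is within a uniformly bounded distance of an edge $e$ with $T_e\cap X=\emptyset$. Every half-tree not containing $o$ contains a half-tree disjoint from $X$.*

*Proof.* Let $X_0$ be the union of the $A$-translates of the convex hull of $\{o\}\cup\Sigma o$. It is connected, because each generator of $A$ sends $o$ into that hull. It is proper, because $A\backslash X_0$ is finite and $A\le\Lambda\in\mathcal S$.

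Place $\ell$ disjoint from $X_0$, and let $z$ be the vertex of $\ell$ nearest to $X_0$. Choose $y=q^nz\neq z$ with $d(z,y)\ge c$. Let $X$ be the closed neighbourhood of $X_0$ of radius $d(X_0,y)$. At $y$ we find two distinct exits of $X$: the next edge of $\ell$, and the $q^n$-image of the first edge from $z$ towards $X_0$. An element of $A$ taking the first to the second would fix $y$, hence $[z,y]$, hence $\ell$ by (3.1). This is impossible, so $(A,X)$ is a core.

For the second assertion, a vertex outside $X$ is the endpoint of a suitable edge. A vertex of $X$ is within bounded distance of an $A$-translate of a fixed exit. The third assertion follows by applying the second to a vertex deep inside the given half-tree. ∎

Two subgroups *agree on* a set if they have the same intersection with it.

**Lemma 3.4.** *Let $(A,X)$ and $(B,Y)$ be $\Sigma$-cores of $\Lambda$ and $\Lambda'$. Suppose that $(A,X)$ and $(gBg^{-1},gY)$ glue. Then $D=\langle A,gBg^{-1}\rangle$ belongs to $\mathcal S$. On $\Sigma\cup\Gamma_o$, the group $D$ agrees with $\Lambda$, and $g^{-1}Dg$ agrees with $\Lambda'$.*

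*Proof.* If $d\in D\cap(\Sigma\cup\Gamma_o)$, then $do\in X\cap dX$, so $d\in A\le\Lambda$ by (G1). Conversely, $\Lambda\cap(\Sigma\cup\Gamma_o)\subset A$. The statement about $g^{-1}Dg$ follows in the same way from (G2).

By (G1), $DX\subset X\cup A\,T_f$ for some exit $f$ of $X$. For an exit $f'\notin Af$, the half-tree $T_{f'}$ misses $DX$. So $D\in\mathcal S$. ∎

## 4. High topological transitivity

**Proposition 4.1.** *Let $\Lambda_i,\Lambda_i'\in\mathcal S$ satisfy $\mathrm{Ph}(\Lambda_i)=\mathrm{Ph}(\Lambda_i')$ for $1\le i\le r$, and let $\Sigma\subset\Gamma$ be finite. Assume one of the following:*

* (i) *$\Gamma$ contains a centralizing element;*
* (ii) *$\Gamma/K$ contains one, $K=\Gamma_F$ for some finite $F$, and each $\Lambda_i\cap K$ is normal in $\Gamma$.*

*Then there are $g\in\Gamma$ and $D_1,\dots,D_r\in\mathcal S$ such that, on $\Sigma\cup\Gamma_o$, each $D_i$ agrees with $\Lambda_i$ and each $g^{-1}D_ig$ agrees with $\Lambda'_i$. In case (i) one can take $g\in Q$.*

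*Proof.* Choose $\Sigma$-cores $(A_i,X_i)$ of $\Lambda_i$ and $(B_i,Y_i)$ of $\Lambda_i'$. Choose a finite $F\ni o$ with $(A_i)_F=(B_i)_F$ for all $i$. In case (ii), arrange also that $\Gamma_F=K$.

By Lemma 3.3, some half-tree $T_f$ misses all the $X_i$ and $Y_i$. Let $e$ be given by Lemma 3.2 for $f$ and $F$. Take $q$ as in Section 3, with axis $\ell\subset T_e$. In case (i), take $q$ centralizing in $\Gamma$, so that $q\in Q$. The half-tree $T_{\bar e}$ contains all the $X_i$ and $Y_i$, and it projects to a single vertex $z$ of $\ell$.

An element of $A_i$ or $B_i$ that fixes $\ell$ also fixes $e$ and $f$, so it lies in $\Gamma_F$. Therefore
$$C_i:=(A_i)_\ell=(B_i)_\ell .$$
The element $q$ normalizes $C_i$. In case (i) this holds because $q$ centralizes $\Gamma_\ell$. In case (ii) it holds because $C_i=\Lambda_i\cap K$.

Let $g=q^n$, with $n$ so large that $[z,gz]$ contains an edge $m$ at distance at least $c$ from both ends. The subtrees $X_i$ and $gY_i$ project to $z$ and $gz$. So they are disjoint, and their bridge contains $m$.

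An element of $A_i$ that fixes $m$ fixes the segment from $m$ to $z$, hence fixes $\ell$ by (3.1). Thus $(A_i)_m=C_i$. In the same way $(B_i)_{g^{-1}m}=C_i$, and so
$$(gB_ig^{-1})_m=gC_ig^{-1}=C_i=(A_i)_m .$$
Lemmas 3.1 and 3.4 finish the proof. ∎

**Proof of the first assertion of Theorem D.** Subgroups that agree on $\Gamma_o$ have the same phenotype. So Proposition 4.1 shows that $Q$ is HTT on $\mathcal S_P=\mathcal S\cap\mathrm{Ph}^{-1}(P)$.

Let $q$ be centralizing, with segment $J$, and let $\mathrm{Ph}(\Lambda)=P$. The distinct groups $\Lambda_J$ and $\Lambda_J\times\langle q\rangle$ have phenotype $P$ and preserve a line. So both lie in $\mathcal S_P$. A Hausdorff space with at least two points and a $2$-topologically transitive action has no isolated point. Hence $\mathcal S$ has no isolated point, and $\overline{\mathcal S}\subset\mathcal K(\Gamma)$. ∎

## 5. Existence of centralizing elements

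**Proof of Theorem D(a).** Take an elliptic element $a\notin K$. By Lemma 2.1, it has a conjugate $b$ whose fixed tree is disjoint from that of $a$. Let $J=[x,y]$ be the bridge between the two fixed trees, with $a\in\Gamma_x$ and $b\in\Gamma_y$. Then $ab$ is hyperbolic and its axis contains $J$. Both $a$ and $b$ centralize $\Gamma_J=\Gamma_x\cap\Gamma_y$. ∎

**Lemma 5.1.** *Suppose that some segment has a virtually polycyclic pointwise stabilizer. Then there is a segment $I$ such that $U=\Gamma_I$ is virtually polycyclic, $U$ is commensurated by $\Gamma$, and $U_F$ has finite index in $U$ for every finite $F$.*

*Proof.* Choose $I$ so that $U=\Gamma_I$ is virtually polycyclic of least possible Hirsch length. If $g$ is hyperbolic with axis containing $I$, then $I\cup gI$ lies in a segment $I'$. By the choice of $I$ and (P1), $\Gamma_{I'}$ has finite index in both $U$ and $gUg^{-1}$. Such elements $g$ generate $\Gamma$ by Lemma 2.1(3), so $U$ is commensurated.

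By minimality of the action, any finite $F$ lies in the convex hull of finitely many translates of $I$. This gives the last claim. ∎

We will use the following identity three times.

> **(∗)** Suppose $uxu^{-1}=xk$ and $uyu^{-1}=yk'$, where $k$ and $k'$ commute with $x$, with $y$ and with each other. Then $u$ centralizes $[x,y]$.

**Proof of Theorem D(b).** Let $I$ and $U$ be as in Lemma 5.1.

*Step 1: if $K=1$, then $Q\neq1$.* If $U$ is finite, then $\Gamma_F=1$ for some finite $F$, and $Q=\Gamma$. So suppose that $U$ is infinite.

Among the torsion-free polycyclic subgroups of finite index in $U$, choose $U_0$ with least derived length $s$. Subject to this, choose it so that $A=U_0^{(s-1)}$ has least Hirsch length. Then $A$ is non-trivial and abelian. For every finite-index subgroup $V\le U_0$, the group $V^{(s-1)}$ has finite index in $A$.

Take $a\in A\setminus\{1\}$, and a conjugate $b=\gamma a\gamma^{-1}$ whose fixed tree is disjoint from that of $a$. Commuting elliptic elements have a common fixed vertex, so $t=[a,b]\ne1$.

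Put $B=\gamma A\gamma^{-1}$, $C=A\cap B$ and $V=U_0\cap\gamma U_0\gamma^{-1}$. The group $V$ has finite index in $U$ and normalizes $A$, $B$ and $C$. Since $C\supset V^{(s-1)}$, both $A/C$ and $B/C$ are finite. A finite-index subgroup of $V$ acts trivially on these two quotients. By (∗), it centralizes $t$.

Thus $t$ has finitely many $U$-conjugates. Choose a finite $F\supset I$ such that none of the other conjugates coincides with $t$ on $F$. If $u$ fixes $F\cup tF$, then $utu^{-1}$ coincides with $t$ on $F$, so $utu^{-1}=t$. Hence $t\in Q$.

*Step 2: in general, $Q\not\le K$.* Let $N_1=C_\Gamma(K)$. Let $N_2$ be the preimage in $\Gamma$ of the subgroup $Q$ associated with the faithful action of $\Gamma/K$. By hypothesis and Step 1, neither normal subgroup lies in $K$, so both are of general type.

The intersection $N=N_1\cap N_2$ does not lie in $K$ either. Otherwise $N_1$ and $N_2$ would commute modulo $K$, and $N_2$ would preserve an axis. So $N$ is of general type, and there are $x,y\in N$ with $[x,y]\notin K$.

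For some finite $F$, every $u\in\Gamma_F$ commutes with $x$ and $y$ modulo $K$. Then $uxu^{-1}=xk$ and $uyu^{-1}=yk'$ with $k,k'\in K\cap N_1=Z(K)$. By (∗), $[x,y]\in Q$.

*Step 3: construction of the element.* By Step 2 and Lemma 2.1, $Q$ has a finitely generated subgroup $H$ of general type whose minimal subtree $T_H$ contains $I$. The group $H$ centralizes $W=\Gamma_F$ for some finite $F\supset I$. So $W$ fixes $HI$, and hence $T_H$, pointwise.

For a segment $J$ with $I\subset J\subset T_H$, we have $W\le\Gamma_J\le U$. Choose such a $J$ with $[\Gamma_J:W]$ minimal, and put $V=\Gamma_J$. Suppose that $h\in H$ is hyperbolic with axis containing $J$, and let $J'$ be the segment spanned by $J\cup hJ$. Both $J'$ and $h^{-1}J'$ contain $J$, so both have stabilizer $V$. Thus $h$ normalizes $V$. By Lemma 2.1(3) for $H\curvearrowright T_H$, all of $H$ normalizes $V$.

Let $W_0$ be the normal core of $W$ in $V$. Let $H_1$ be the kernel of the action of $H$ on the finite group $V/W_0$. For $x\in H_1$ and $v\in V$, the element $x^{-1}vxv^{-1}$ lies in $W_0$. It centralizes $W_0$, because $x$ and $vxv^{-1}$ do. So (∗) shows that $V$ centralizes $[H_1,H_1]$.

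The normal subgroup $[H_1,H_1]$ of $H$ acts non-trivially on $T_H$. By Lemma 2.1(2) and (3), it contains a hyperbolic element whose axis contains $J$. This element is centralizing. ∎

**Corollary 5.2.** *If some segment has a virtually polycyclic pointwise stabilizer, then $\Gamma/K$ contains a centralizing element, and $\mathcal S\subset\mathcal K(\Gamma)$.*

*Proof.* The first claim is Theorem D(b) for $\Gamma/K$.

Let $K_n$ be the intersection of the subgroups of index at most $n$ in $K$. It is characteristic and of finite index in $K$. The group $\Gamma/K_n$ acts on $T$ with finite kernel, whose centralizer has finite index. So Theorem D applies to $\Gamma/K_n$. Taking preimages is a continuous injection $\mathrm{Sub}(\Gamma/K_n)\to\mathrm{Sub}(\Gamma)$. Hence $\Lambda K_n\in\mathcal K(\Gamma)$ for every $\Lambda\in\mathcal S$.

By (P2), $\bigcap_n(\Lambda\cap K)K_n=\Lambda\cap K$, and therefore $\bigcap_n\Lambda K_n=\Lambda$. So $\Lambda K_n\to\Lambda$, and $\Lambda\in\mathcal K(\Gamma)$. ∎

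## 6. Proof of Theorem A

Let $\Gamma$ be as in Theorem A. Vertex stabilizers are amenable, so a subgroup of $\Gamma$ that is not of general type is amenable. In particular the standing assumptions hold.

Take $U=\Gamma_I$ from Lemma 5.1. Bars denote closures in the profinite completion $\widehat U$. Put
$$M=\bigcap_F\overline{\Gamma_F},\qquad M(\Lambda)=M\cap\overline{\Lambda_I}=\bigcap_F\overline{\Lambda_F},$$
where $F$ runs over the finite sets containing $I$. The last equality holds because $\overline{\Gamma_F}$ is clopen and meets $U$ in $\Gamma_F$.

For large $F$, conjugation by $\gamma$ is an isomorphism $\Gamma_F\to\Gamma_{\gamma F}$ between finite-index subgroups of $U$. It extends to their closures. It therefore induces a continuous automorphism $\alpha_\gamma$ of $M$, with $\alpha_\gamma M(\Lambda)=M(\gamma\Lambda\gamma^{-1})$.

**Lemma 6.1.** *$\mathrm{Ph}(\Lambda)=\mathrm{Ph}(\Lambda')$ if and only if $\Lambda_I$ and $\Lambda'_I$ are commensurable and $M(\Lambda)=M(\Lambda')$.*

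*Proof.* The forward implication is immediate. Conversely, commensurability implies that the symmetric difference of $\overline{\Lambda_I}$ and $\overline{\Lambda'_I}$ is a finite union of cosets of $\overline{\Lambda_I\cap\Lambda'_I}$. So it is compact. It misses $M$, hence it misses some $\overline{\Gamma_F}$. Intersecting with $U$ and using (P2) gives $\Lambda_F=\Lambda_F'$. ∎

**Lemma 6.2.** *If $\Lambda_I\le\Lambda'$ and $\mathrm{Ph}(\Lambda')=\gamma\,\mathrm{Ph}(\Lambda)$, then $\mathrm{Ph}(\Lambda')=\mathrm{Ph}(\Lambda)$.*

*Proof.* The Hirsch length of $\Lambda_F$ does not depend on the finite set $F\supset I$. So $\Lambda_I$ and $\Lambda'_I$ have the same Hirsch length, and $[\Lambda'_I:\Lambda_I]<\infty$. Moreover, $M(\Lambda)\le M(\Lambda')=\alpha_\gamma M(\Lambda)$.

The group $\widehat U$ has a finite subnormal series with finite or procyclic factors, and hence so does $M$. Thus $M$ is topologically finitely generated, and its open characteristic subgroups form a basis at the identity. In each of the corresponding finite quotients, the images of $M(\Lambda)$ and $\alpha_\gamma M(\Lambda)$ are nested and have the same order. Hence $M(\Lambda)=M(\Lambda')$, and Lemma 6.1 applies. ∎

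**Lemma 6.3.** *Suppose that $C_\Gamma(K)\le K$.*

1. *Every amenable subgroup of $\Gamma$ is virtually polycyclic.*
2. *If $H\le\Gamma$ is of general type, with minimal subtree $T_H$, then the kernel of $H\curvearrowright T_H$ equals $H_F$ for some finite $F\subset T_H$.*

*Proof.* By (P3), conjugation gives a homomorphism $\rho:\Gamma\to\mathrm{Aut}(K)\le\mathrm{GL}_n(\mathbb Z)$. Its kernel is $Z(K)$. Part 1 follows from the Tits alternative and (P3).

For part 2, let $U'$ be the commensurated segment stabilizer given by Lemma 5.1 for $H\curvearrowright T_H$. The identity component $R$ of the Zariski closure of $\rho(U')$ is solvable and normalized by $\rho(H)$. So $H\cap\rho^{-1}(R)$ is a solvable normal subgroup of $H$. By Lemma 2.1(2), it acts trivially on $T_H$. It contains a finite-index subgroup of $U'$. Thus the kernel has finite index in $U'$, and it is cut out by finitely many further vertices. ∎

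**Proof of A(1).** Corollary 5.2 gives $\mathcal S\subset\mathcal K(\Gamma)$. If $\Lambda\backslash T$ is finite, then every subgroup containing $\Lambda$ acts cocompactly with finitely generated stabilizers, so it is finitely generated. These subgroups form a countable open neighbourhood of $\Lambda$. Hence $\Lambda\notin\mathcal K(\Gamma)$.

Every phenotype is represented by a subgroup of $\Gamma_o$. There are countably many such subgroups, and they all belong to $\mathcal S$.

**Proof of A(2).** Since $\Lambda_I$ is finitely generated, the subgroups containing it form a neighbourhood of $\Lambda$. By Lemma 6.2, $\mathrm{Ph}$ is locally constant on $\mathcal K_O$.

If $P\neq P'$ belong to $O$, no translate of $\mathcal K_P$ meets both $\mathcal K_P$ and $\mathcal K_{P'}$. So the action is not $2$-topologically transitive.

Suppose that $O=\{P\}$. If $C_\Gamma(K)\not\le K$, apply Theorem D. Otherwise $K=\Gamma_F$ for some finite $F$, by Lemma 6.3. The phenotype of $\Lambda$ is then just $\Lambda\cap K$, and this subgroup is normal in $\Gamma$ because $P$ is fixed. Apply Proposition 4.1(ii), using Corollary 5.2.

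**Proof of A(3).** High topological transitivity is Theorem D. For the dense orbit, fix $\Lambda\in\mathcal K_P$ and consider the compact set
$$\mathcal Z=\{\Lambda'\in\mathcal K(\Gamma):\Lambda'_o=\Lambda_o\}\subset\mathcal K_P .$$
By Proposition 4.1, $\mathcal Z\cap Q\mathcal V$ is open and dense in $\mathcal Z$ for every non-empty open $\mathcal V\subset\mathcal K_P$. Baire's theorem gives a point of $\mathcal Z$ whose $Q$-orbit is dense in $\mathcal K_P$.

**Proof of A(4).** Let $\Lambda\in\mathcal K(\Gamma)$ and put $\Gamma^0=\Gamma$. As long as $\Gamma^j$ is of general type, let $T^j$ be its minimal subtree and $K^j$ its kernel on $T^j$, and put
$$L^j=\Lambda\cap K^j,\qquad\Gamma^{j+1}=N_{\Gamma^j}(L^j).$$
We have $\Lambda\le\Gamma^j$ throughout, and the $L^j$ increase. Their union is amenable, hence virtually polycyclic by Lemma 6.3. So they cannot increase strictly forever. Thus there is a first $n$ for which either $\Gamma^{n+1}$ is not of general type, or $\Gamma^{n+1}=\Gamma^n$.

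In the first case $\Lambda$ is amenable, so it is finitely generated. It is also finitely generated in the second case if $\Lambda\backslash T^n$ is finite. The subgroups of these two kinds form a countable invariant set, which we split into conjugacy classes.

For any other $\Lambda$, put
$$\mathcal Y(\Lambda)=\{\Lambda'\le\Gamma^n:\ \Lambda'\cap K^n=L^n,\ \Lambda'\backslash T^n\text{ is infinite}\}\subset\mathcal S .$$
For $j\le n$ we have $K^j\cap\Gamma^n\le K^n$. Hence every $\Lambda'\in\mathcal Y(\Lambda)$ satisfies $\Lambda'\cap K^j=L^n\cap K^j=L^j$. It follows that $\mathcal Y(\Lambda')=\mathcal Y(\Lambda)$. So these sets partition the remaining subgroups. There are countably many of them, and $\Gamma$ permutes them. Each lies in a single $\mathcal K_P$, because $L^0$ determines the phenotype.

The set $\mathcal Y(\Lambda)$ is compact, since cocompactness on $T^n$ is an open condition, as in the proof of A(1). The subgroup $L^n$ is normal in $\Gamma^n$. By Corollary 5.2 and Lemma 6.3, Proposition 4.1(ii) applies to $\Gamma^n\curvearrowright T^n$. So $\Gamma^n$ is HTT on $\mathcal Y(\Lambda)$, and it has a dense orbit there by Baire's theorem. The sets $\Gamma\cdot\mathcal Y(\Lambda)$ therefore have dense $\Gamma$-orbits, and they complete the partition. ∎

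## 7. GBS groups of any rank

Let $\Gamma$ be a non-amenable GBS group of rank $d$, and identify $\Gamma_o$ with $\mathbb Z^d$. The tree $T$ is locally finite. For each vertex $x$, the inclusion of $\Gamma_x\cap\Gamma_o$ in $\mathbb Z^d$ extends uniquely to an injective homomorphism $\iota:\Gamma_x\to\mathbb Q^d$. These maps agree on intersections of vertex stabilizers. The modular homomorphism is defined by $\iota(\gamma u\gamma^{-1})=\Delta(\gamma)\iota(u)$.

Put $E_e=\iota(\Gamma_e)$, so that $E_{\gamma e}=\Delta(\gamma)E_e$. For a finite subtree $F$ with at least one edge,

$$\iota(\Gamma_F)=\bigcap_{e\subset F}E_e.\tag{7.1}$$

Indeed, a vector in the right-hand side has a preimage in each $\Gamma_e$. The preimages for adjacent edges coincide, because $\iota$ is injective at the common vertex.

**Proof of Theorem B.** (1) Apply Lemma 6.1 with $I=\{o\}$. Here $\widehat U=\prod_p\mathbb Z_p^d$, and (7.1) gives $M=\prod_pM_p$. The closure of $\Lambda_o$ is $\prod_p\Lambda_o\otimes\mathbb Z_p$. Two subgroups of $\mathbb Z^d$ are commensurable exactly when they have the same rational span. The element $\gamma$ acts on spans, and on $M$, by $\Delta(\gamma)$. The last sentence of (1) is Theorem A(2).

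(2) Suppose that $\Delta(\Gamma)$ is scalar. It preserves every rational subspace. If $M_p\ne0$, the equality $\Delta(\gamma)M_p=M_p$ forces $\Delta(\gamma)\in\mathbb Z_p^\times$, so every submodule of $M_p$ is preserved. Thus all phenotypes are fixed, and every piece is HTT.

Otherwise there are $v\in\mathbb Z^d$ and $\gamma\in\Gamma$ with $v$ and $\Delta(\gamma)v$ linearly independent. For all but finitely many $p$, these vectors are $p$-integral and independent modulo $p$. Also $M_p=\mathbb Z_p^d$ whenever $p$ divides none of the finitely many indices of edge groups in vertex groups. Choose $p$ with both properties, and let $P$ be the phenotype of $\mathbb Zv+p\mathbb Z^d$. By (1), $\gamma P\neq P$.

The sets $\mathcal K_P$ and $\mathcal K_{\gamma P}$ are open in $\mathcal K(\Gamma)$, because $\Lambda_o=L$ is an open condition when $L$ has finite index in $\mathbb Z^d$. An invariant set that meets $\mathcal K_P$ also meets $\mathcal K_{\gamma P}$. No translate of $\mathcal K_P$ meets both. So the action on such a set is never $2$-topologically transitive. ∎

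**Example.** Consider the Leary–Minasyan group [LM]
$$\langle a,b,t\mid [a,b]=1,\ ta^2b^{-1}t^{-1}=a^2b,\ tab^2t^{-1}=a^{-1}b^2\rangle .$$
Identify $\langle a,b\rangle$ with $\mathbb Z[i]$. Then $\Delta(t)$ is multiplication by $(3+4i)/5$. Its eigenvalues over $\mathbb Q_5$ have valuations $\pm1$, so $M_5=0$. For $p\ne5$ we have $M_p=\mathbb Z_p^2$.

The phenotypes of full rank therefore correspond to the sublattices $L\le\mathbb Z[i]$ of index prime to $5$. Every piece has a dense orbit, and the piece of $L$ is HTT exactly when $4iL\subset L$.

**Rank one.** Write $E_e=r_e\mathbb Z$ and $m_p=\sup_ev_p(r_e)$. Since
$$v_p(r_{\gamma e})=v_p(r_e)+h_p(\gamma),$$
the number $m_p$ is finite exactly when $h_p=0$. For all but finitely many $p$, we have $v_p(r_e)=0$ for all $e$.

If $\Lambda_o=N\mathbb Z$ with $N\ge1$, then the phenotype of $\Lambda$ is the family $(\max(v_p(N),m_p))_p$. It carries the same information as
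$$\prod_{p:\ v_p(N)>m_p}p^{v_p(N)},$$
which is the phenotype of [B1].

## 8. Random walks in rank one

We first improve the gluing lemma for abelian stabilizers.

**Lemma 8.1.** *Suppose that the vertex stabilizers are abelian. Let $A,B$ preserve disjoint subtrees $X,Y$ with bridge $\beta$. If $A_\beta=B_\beta$, then $(A,X)$ and $(B,Y)$ glue.*

*Proof.* Let $x_0\in X,\ x_1,\dots,\ x_k\in Y$ be the vertices of $\beta$. We use induction on $k$. The case $k=1$ is Lemma 3.1.

For $k\ge2$, put $z=x_{k-1}$ and $\beta'=[x_0,z]$. Let $e$ and $e'$ be the edges from $z$ to $x_k$ and to $x_{k-2}$. Then $A_z=A_{\beta'}$ and $B_z=B_e$. The subgroup $H=A_zB_z$ of $\Gamma_z$ satisfies
$$H_e=A_\beta B_z=B_e,\qquad H_{\beta'}=A_zB_\beta=A_{\beta'} .$$

Apply Lemma 3.1 to $(H,\{z\})$ and $(B,Y)$. The group $B'=\langle H,B\rangle$ satisfies $B'_z=H$. The convex hull $Y'$ of $B'(Y\cup\{z\})$ is contained in $\{z\}\cup HT_e$. Moreover $e'\notin He=A_ze$, because $A_z$ fixes $e'$.

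So $Y'$ is disjoint from $X$, their bridge is $\beta'$, and $B'_{\beta'}=H_{\beta'}=A_{\beta'}$. By induction, $(A,X)$ and $(B',Y')$ glue. Since $\langle A,B'\rangle=\langle A,B\rangle$, this gives (G1). Condition (G2) follows from the second gluing when $d\notin B'$, and from the first when $d\in B'\setminus B$. ∎

Now let $\Gamma$ and $\mu$ be as in Theorem C. For a random walk of general type on a countable tree, $w_no$ converges almost surely to an end $\xi$, with no moment assumption [MT, Theorem 1.1]. Let $\nu$ be the law of $\xi$. We need three properties of $\nu$.

**(N1)** *$\nu(\partial T_e)>0$ for every edge $e$.* Since $\nu$ is stationary and the support of $\mu$ generates $\Gamma$ as a semigroup, translates of null sets are null. By Lemma 2.1, two translates of $\partial T_e$ cover $\partial T$.

**(N2)** *An invariant Borel set has measure $0$ or $1$. A Borel set $E$ with $\sup_\gamma\nu(\gamma E)<1$ is null.* Both follow from Lévy's zero–one law, which gives $\nu(w_n^{-1}E)\to\mathbf 1_E(\xi)$ almost surely.

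**(N3)** *Let $X$ be a subtree such that every vertex of $T$ is within a uniformly bounded distance of an edge not contained in $X$. Then $\nu(\partial X)=0$.* Indeed, each translate of $X$ misses one of the finitely many half-trees defined by edges near $o$. Apply (N1) and (N2).

**Lemma 8.2.** *Under the hypothesis of Theorem C(2), the edges $e_1,e_2,\dots$ of $[o,\xi)$ almost surely satisfy $\limsup_jv_p(r_{e_j})=m_p$ for every $p$.*

*Proof.* Suppose first that $h_p=0$, and choose $e$ with $v_p(r_e)=m_p$. Remove the edges in the orbit of $e$ from $T$. By cocompactness, (N3) applies to each of the countably many components. So the ray almost surely crosses this orbit infinitely often.

Suppose now that $h_p\ne0$. The walk $h_p(w_n)$ on $\mathbb Z$ is non-degenerate, and it is symmetric or centred. Hence it is almost surely unbounded above [Fel, XII.2]. Fix an edge $e$ and put $\delta=\min(\nu(\partial T_e),\nu(\partial T_{\bar e}))>0$.

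Let $\tau$ be the first time at which $h_p(w_\tau)\ge k$. Conditionally on the walk up to time $\tau$, the end $w_\tau^{-1}\xi$ has law $\nu$. With probability at least $\delta$, the edge $e$ separates this end from $w_\tau^{-1}o$. In that event $[o,\xi)$ crosses $w_\tau e$, and $v_p(r_{w_\tau e})\ge k+v_p(r_e)$.

Letting $k\to\infty$, we find that $\sup_jv_p(r_{e_j})=\infty$ has probability at least $\delta$. This condition on $\xi$ is $\Gamma$-invariant, so it has probability $1$ by (N2). ∎

**Proof of Theorem C(1) and (2).** Let $\Lambda,\Lambda'$ belong to the same piece, and let $\Sigma$ be finite. Choose $\Sigma$-cores $(A,X)$ and $(B,Y)$, using Corollary 5.2 and Lemma 3.3. By Lemmas 3.4 and 8.1, it suffices to prove that, with probability tending to $1$, the element $g=w_n$ satisfies

$$X\cap gY=\emptyset\quad\text{and}\quad A_\beta=(gBg^{-1})_\beta,\tag{8.1}$$

where $\beta$ is the bridge from $X$ to $gY$.

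By Lemma 3.3 and (N3), the ray $[o,\xi)$ almost surely leaves $X$ through an exit $f$. We define a finite segment $\sigma$ of the ray, starting with $f$.

* For the piece $\mathcal K_\infty$, take $\sigma=f$.
* Otherwise write $\Lambda_o=N\mathbb Z$ and $\Lambda'_o=N'\mathbb Z$. Put $k_p=m_p$ if $h_p=0$, and $k_p=\max(v_p(N),v_p(N'))$ if $h_p\ne0$. Take the shortest $\sigma$ such that, for every $p$, the number $\max_{e\subset\sigma}v_p(r_e)$ is at least $k_p$, and at least $v_p(r_{e'})$ for every edge $e'$ of the ray before $f$. It exists almost surely by Lemma 8.2, since only finitely many primes impose a condition.

With probability tending to $1$, the segment $[o,w_no]$ contains $\sigma$ in its first third. The element $w_n^{-1}$ has the law of the $n$-th position of the walk for the reflected measure $\check\mu$, which satisfies the same hypotheses. So, with probability tending to $1$, the first third of $[o,w_n^{-1}o]$ contains a segment $\sigma'$ with the same properties relative to $Y$.

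When both events occur, $X$ and $gY$ are disjoint, and $\beta$ is the part of $[o,go]$ spanned by $\sigma$ and $g\sigma'$. For $\mathcal K_\infty$, both $A$ and $B$ act freely on $T$, so (8.1) holds.

For the other pieces, the maximum of $v_p(r_e)$ over $\beta$ equals its maximum over $[o,go]$, for every $p$. By (7.1), $\Gamma_\beta=\Gamma_{[o,go]}$. Write $\iota(\Gamma_\beta)=s\mathbb Z$. Then
$$\iota(A_\beta)=N\mathbb Z\cap s\mathbb Z,\qquad\iota\big((gBg^{-1})_\beta\big)=\Delta(g)N'\mathbb Z\cap s\mathbb Z .$$
We compare the $p$-adic valuations of the generators of these two groups.

* If $h_p=0$, then $v_p(s)=m_p$. The valuations are $\max(v_p(N),m_p)$ and $\max(v_p(N'),m_p)$. They are equal because the phenotypes agree.
* If $h_p\ne0$, then $\sigma$ gives $v_p(s)\ge v_p(N)$, and $g\sigma'$ gives $v_p(s)\ge v_p(N')+h_p(g)$. Both valuations equal $v_p(s)$.

This proves (8.1). ∎

**Proof of Theorem C(3).** That drift can obstruct mixing was first observed in [B3]. Mixing for $\mu$ and for $\check\mu$ are equivalent, so we may assume that $h_p$ has negative mean.

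Consider the piece containing $N\mathbb Z\le\Gamma_o$, where $N\ge1$. Since $m_p=\infty$, the set
$$\mathcal W_k=\{\Lambda\in\mathcal K(\Gamma):\Lambda_o=Np^k\mathbb Z\}$$
is a non-empty open subset of this piece for every $k\geq 0$.

Suppose that $\Lambda\in\mathcal W_k\cap g\mathcal W_k$ and $h_p(g)<0$. Write $\iota(\Gamma_{[o,go]})=s\mathbb Z$. Computing $\Lambda_{[o,go]}$ from each end gives
$$Np^k\mathbb Z\cap s\mathbb Z=\Delta(g)Np^k\mathbb Z\cap s\mathbb Z .$$
This forces $v_p(s)\ge k$. By (7.1), some edge of $[o,go]$ has $v_p(r_e)\ge k$.

On the other hand, $v_p(r_e)$ changes by a bounded amount between adjacent edges. Every edge of $[o,w_no]$ lies on some segment $w_i[o,g_{i+1}o]$. So, for a constant $\kappa$, all these edges satisfy
$$v_p(r_e)\le R:=\sup_{i\ge0}\big(h_p(w_i)+\kappa\,d(o,g_{i+1}o)\big).$$
By the law of large numbers, $h_p(w_i)/i$ tends almost surely to a negative limit, while $d(o,g_{i+1}o)/i\to0$. Hence $R<\infty$ almost surely.

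Choose $k$ with $\mathbb P(R<k)\ge\frac12$. Since $\mathbb P(h_p(w_n)<0)\to1$, we obtain
$$\limsup_n\mathbb P(\mathcal W_k\cap w_n\mathcal W_k\ne\emptyset)\le\tfrac12 .$$
So the piece is not $\mu$-mixing. ∎

## References

[AG] P. Azuelos, D. Gaboriau, *Perfect kernel and dynamics: from Bass–Serre theory to hyperbolic groups*, arXiv:2308.05954.

[B1] S. Bontemps, *Perfect kernel of generalized Baumslag–Solitar groups*, arXiv:2411.03221.

[B2] S. Bontemps, *Dynamics on the perfect kernel of non-amenable higher rank generalized Baumslag–Solitar groups*, arXiv:2509.26143.

[B3] S. Bontemps, *Subgroup mixing in Baumslag–Solitar groups*, arXiv:2505.07667.

[CGLMS] A. Carderi, D. Gaboriau, F. Le Maître, Y. Stalder, *On the space of subgroups of Baumslag–Solitar groups I: perfect kernel and phenotype*, Rev. Mat. Iberoam. (2025), arXiv:2210.14990.

[Fel] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

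[GLMS] D. Gaboriau, F. Le Maître, Y. Stalder, *On the space of subgroups of Baumslag–Solitar groups II: high transitivity*, arXiv:2410.23224.

[HMO] M. Hull, A. Minasyan, D. Osin, *Subgroup mixing and random walks in groups acting on hyperbolic spaces*, arXiv:2407.16069.

[LM] I. Leary, A. Minasyan, *Commensurating HNN extensions: nonpositive curvature and biautomaticity*, Geom. Topol. 25 (2021).

[MT] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

[Seg] D. Segal, *Polycyclic Groups*, Cambridge University Press, 1983.

[Ser] J.-P. Serre, *Trees*, Springer, 1980.

[W] B. A. F. Wehrfritz, *On the holomorphs of soluble groups of finite rank*, J. Pure Appl. Algebra 4 (1974).
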